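# The Lorch–Szego conjecture on higher differences of Bessel zeros is false

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1963 Lorch and Szego conjectured that the second differences of the positive zeros of a cylinder function of order $|\nu|<1/2$ form a completely monotonic sequence. Muldoon proved this for $1/3\le|\nu|<1/2$ in 1977. We show that the conjecture fails for every cylinder function of order $|\nu|\le 1/4$, including $J_0$, and that it holds for $3/10\le|\nu|<1/2$. We also find the asymptotics of differences of high order, and deduce that the higher differences of the zeros of Legendre and Laguerre polynomials do not have the corresponding sign regularity.

## 1. Introduction

Let $c_1<c_2<\cdots$ be the positive zeros of a cylinder function of order $\nu$, that is, of a nonzero real solution of Bessel's equation. For $J_\nu$ we write $j_{\nu,k}$. Put $\Delta c_k=c_{k+1}-c_k$.

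Lorch and Szego [LS] proved that $(-1)^{m-1}\Delta^mc_k>0$ for all $m,k\ge1$ when $|\nu|>1/2$. When $|\nu|<1/2$, Sturm's convexity theorem gives $\Delta^2c_k>0$, and they made the following conjecture.

**Conjecture (Lorch–Szego).** If $|\nu|<1/2$, then
$$(-1)^m\Delta^mc_k>0\qquad(m\ge2,\ k\ge1).\tag{LS}$$

### Previous results

The best established result I know is Muldoon's theorem [M] that (LS) holds for $1/3\le|\nu|<1/2$. He notes that his methods do not apply to $|\nu|<1/3$.

For $|\nu|<1/2$, Došlá [D] proved related higher monotonicity properties. In the same range, Nemes [N] continued the inverse phase function to a half-plane and obtained error bounds for McMahon's expansion.

As I recall it, the abstract of Tsai [T] announces (LS) for all $|\nu|<1/2$. Theorems 1 and 3 below show, by different arguments, that this statement is incorrect.

### New results

**Theorem 1.** There is $\nu_0>1/4$ such that (LS) fails for every cylinder function of order $|\nu|<\nu_0$. More precisely, for every $N$ there are $m,k\ge N$ with $(-1)^m\Delta^mc_k<0$.

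**Theorem 2.** (LS) holds for every cylinder function of order $3/10\le|\nu|<1/2$.

**Theorem 3.** Let $0<\nu<1/2$, and suppose that $\gamma=1/(2\nu)$ is not an integer. For each fixed $k\ge1$, as $m\to\infty$,
$$(-1)^m\Delta^mj_{\nu,k}\sim\frac{2\,\big(\Gamma(\nu)\Gamma(\nu+1)\big)^{\gamma}}{\Gamma(-\gamma)}\cdot\frac{(k-1)!}{m^{k}(\log m)^{\gamma+1}}.$$

The constant is positive for $1/4<\nu<1/2$ and negative for $1/6<\nu<1/4$. Thus for $J_{1/5}$ the conjectured inequality is reversed at every $k$, once $m$ is large enough.

The analogous questions for classical orthogonal polynomials, which I recall also going back to [LS], have negative answers in the Legendre and Laguerre cases.

**Theorem 4.**

(a) Let $\theta_{n,1}<\theta_{n,2}<\cdots$ be the zeros of the Legendre polynomial $P_n(\cos\theta)$ in $(0,\pi/2)$. There are arbitrarily large $m$ such that, for all sufficiently large $n$, the sequence $k\mapsto\Delta^m\theta_{n,k}$ takes both signs.

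(b) Let $\alpha>-1$ and $\alpha\ne\pm1/2$. For all sufficiently large $n$, the increasing sequence of zeros of $L_n^{(\alpha)}$ has a negative third or fourth difference.

I do not determine the exact set of orders for which (LS) holds. The range $\nu_0\le|\nu|<3/10$ remains undecided, and $\nu_0$ is not explicit.

### Method

The method resembles a device in Clarkson and Jordaan's study [CJ] of the generalised Airy weight. The function
$$\mu_0(t;\lambda)=\int_0^\infty x^\lambda e^{-x^3/3+tx}\,dx$$
is the Laplace transform of a positive weight, so its derivatives form a moment sequence. Its third-order differential equation corresponds to the Pearson equation for the weight. For $\lambda=-1/2$ this is Muldoon's integral for $\mathrm{Ai}^2+\mathrm{Bi}^2$, which belongs to the order $\nu=1/3$.

We work with the function that interpolates the zeros. We show that (LS) holds exactly when that function, minus its linear part, is the Laplace transform of a positive measure. This gives Theorem 1.

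The function also satisfies a third-order equation, namely Kummer's equation. Since that equation is nonlinear, the counterpart of the Pearson equation is a system of convolution equations. Theorem 2 follows by showing that this system preserves positivity.

## 2. The inverse phase function

The orders $\pm\nu$ have the same cylinder functions, so let $\nu\ge0$. Put
$$a=\tfrac14-\nu^2,\qquad b=\tfrac\pi4-\tfrac{\nu\pi}2.$$
We use the classical modulus and phase [DLMF, §10.18], with the phase shifted by $\pi/2$:
$$J_\nu=M\sin S,\qquad Y_\nu=-M\cos S,\qquad S(0+)=0,\qquad S'(x)=\frac{2}{\pi xM(x)^2}.$$

The inverse $X$ of $S$ is an increasing real-analytic bijection of $(0,\infty)$, and
$$X'=W(X),\qquad W(x)=\tfrac\pi2\,xM(x)^2.\tag{1}$$
The zeros of any cylinder function are $c_k=X(\sigma+(k-1)\pi)$ for some $\sigma\in(0,\pi]$. In particular, $j_{\nu,k}=X(k\pi)$. This change of variable is also the basis of [LS] and [M].

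Define
$$g(s)=X(s)-s+b,\qquad g_k=g(\sigma+(k-1)\pi).$$
Then $\Delta^mc_k=\Delta^mg_k$ for $m\ge2$.

**Lemma 5.** For some $R$, the function $g$ continues analytically to $\{|s|>R,\ |\arg s|<2\pi/3\}$. There
$$g(s)=\frac a{2s}+O(|s|^{-2}),\tag{2}$$
and this relation may be differentiated any number of times.

*Proof.* We have $e^{2iS}=-H^{(1)}_\nu/H^{(2)}_\nu$. By Hankel's expansions [DLMF, §10.17 and 10.18.18], $S$ continues to large $x$ with $|\arg x|<5\pi/6$, and there
$$S(x)=x+b-\frac a{2x}+O(|x|^{-2}).$$
For large $s$ with $|\arg s|<3\pi/4$, Rouché's theorem gives exactly one solution of $S(x)=s$ in the disc $|x-s+b|<1$. This solution is analytic in $s$ and satisfies (2). Cauchy's estimates justify differentiation in the smaller sector. ∎

The mean value theorem for differences now gives, for $\nu<1/2$ and each fixed $m\ge2$,
$$(-1)^m\Delta^mc_k>0\quad\text{for all sufficiently large }k.\tag{3}$$

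## 3. A moment criterion and the proof of Theorem 1

We use three classical facts.

- **Hausdorff** [W, Ch. III]. If $(-1)^m\Delta^my_j\ge0$ for all $m,j\ge0$, then $y_j=\int_{[0,1]}u^j\,d\mu(u)$ for a finite positive measure $\mu$.
- **Blaschke.** A bounded analytic function on a right half-plane that vanishes on an infinite real arithmetic progression is identically zero.
- **Landau** [W, Ch. II, §5]. If the Laplace transform of a positive measure has a finite abscissa of convergence, then that real point is a singularity of the transform.

**Proposition 6.** For $0\le\nu<1/2$ the following are equivalent.

1. For some cylinder function of order $\nu$ and some $N$, we have $(-1)^m\Delta^mc_k\ge0$ for all $m,k\ge N$.
2. There is a nonzero positive measure $\rho$ on $(0,\infty)$ such that
$$g(s)=\int e^{-st}\,d\rho(t)\qquad(s>0).\tag{4}$$
3. (LS) holds for every cylinder function of order $\nu$.

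*Proof.* If (4) holds, then for $m\ge2$
$$(-1)^m\Delta^mc_k=\int e^{-(\sigma+(k-1)\pi)t}(1-e^{-\pi t})^m\,d\rho(t)>0.$$
So statement 2 implies statement 3, which clearly implies statement 1.

Assume statement 1, with $N\ge2$. By (2), every difference of $(g_k)$ tends to zero. Hence
$$(-1)^{m-1}\Delta^{m-1}g_k=\sum_{j\ge k}(-1)^m\Delta^mg_j .$$
Descending induction gives $(-1)^m\Delta^mg_k\ge0$ for all $m\ge0$ and $k\ge N$.

Put $s_0=\sigma+(N-1)\pi$. By Hausdorff's theorem, $g(s_0+j\pi)=\int_{[0,1]}u^j\,d\mu(u)$. The function
$$G(s)=\int_{(0,1]}u^{(s-s_0)/\pi}\,d\mu(u)$$
is bounded and analytic for $\operatorname{Re}s>s_0$. It agrees with $g$ at $s_0+j\pi$ for all $j\ge1$. By Lemma 5 and Blaschke's theorem, $G=g$ on a right half-plane.

The substitution $u=e^{-\pi t}$ gives (4) for large $s$, with a positive measure $\rho$ on $[0,\infty)$. By (2), $\rho$ is nonzero and has no atom at $0$.

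Finally, $g$ is real-analytic on all of $(0,\infty)$. By Landau's theorem the abscissa of convergence cannot be positive. So (4) holds for all $s>0$. ∎

*Proof of Theorem 1.* It suffices to show that (4) is impossible. For $0<\nu<1$ we have
$$M^2=\frac{J_\nu^2+J_{-\nu}^2-2\cos(\nu\pi)J_\nu J_{-\nu}}{\sin^2\nu\pi}.\tag{5}$$

**The case $0\le\nu<1/4$.** By (1), $X''=(WW')(X)$. As $x\to0+$, the Bessel series give
$$W(x)W'(x)=\begin{cases}O(x^{1-4\nu}),&\nu>0,\\ O(x\log^4x),&\nu=0.\end{cases}$$
Thus $g''(s)=X''(s)\to0$ as $s\to0+$. But (4) would make $g''$ positive and decreasing on $(0,\infty)$, a contradiction.

**The case $\nu=1/4$.** The functions $u_\pm(z)=z^{1/2}J_{\pm1/4}(z^2)$ extend to entire functions, with $u_+$ odd and $u_-$ even. Both are real and bounded on $\mathbb R$. By (1) and (5), $Z=\sqrt X$ satisfies
$$Z'=\tfrac\pi2\big(u_+^2+u_-^2-\sqrt2\,u_+u_-\big)(Z).$$
The vector field is bounded and real-analytic on $\mathbb R$. So $Z$, and hence $g$, continues real-analytically to all $s\in\mathbb R$, with $g(s)=O(1+s^2)$.

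If (4) held, Landau's theorem would extend it to all real $s$. Its right side grows at least exponentially as $s\to-\infty$, a contradiction.

**Orders slightly above $1/4$.** By the preceding case and Proposition 6, we have $(-1)^m\Delta^mj_{1/4,k}<0$ for some $m\ge2$ and some $k$. The zeros are continuous in $\nu$, so this inequality persists for $\nu$ near $1/4$. For those $\nu$, statement 3 of Proposition 6 fails, and therefore so does statement 1. ∎

## 4. Proof of Theorem 2

Throughout this section $3/10\le\nu<1/2$, so $0<a\le0.16$. All decimals are exact numbers.

### 4.1 Differential identities

Define the following functions of $s$:
$$w=X',\qquad \varepsilon=1-w,\qquad \ell=-\log w,\qquad D=1-w^2=2\varepsilon-\varepsilon^2,$$
$$E=X''=-\varepsilon',\qquad B=E/w=-\ell',\qquad L=w/X,\qquad H=wL.$$
The definitions give
$$B=E+\varepsilon B,\qquad -L'=L(L-B),\qquad -H'=H(L-2B),\qquad D'=-2(1-D)B.\tag{6}$$

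The functions $\sqrt W\sin S$ and $\sqrt W\cos S$ solve $y_{xx}+(1+a/x^2)y=0$, and $S'=1/W$. Hence $r=\sqrt W$ satisfies $r_{xx}+(1+a/x^2)r=r^{-3}$. Substituting $d/dx=w^{-1}d/ds$ gives Kummer's equation in the form
$$B'=\tfrac12B^2-2aL^2+2D.\tag{7}$$

Since $\ell''=-B'$ and $\varepsilon''=-E'=-w(B^2+B')$, we obtain
$$\ell''+4\ell=2aL^2-\tfrac12B^2+2(2\ell-D),\tag{8}$$
$$\varepsilon''+4\varepsilon=2aL^2-2a\varepsilon L^2+6\varepsilon^2-2\varepsilon^3-\tfrac32EB.\tag{9}$$
Differentiating $E'=w(\tfrac32B^2-2aL^2+2D)$ and using (6) and (7) gives
$$E''+4E=12DE+w\,(4aL^3-12aL^2B+3B^3).\tag{10}$$

Set
$$d=0.06a,\qquad h=0.65a,$$
and define $\kappa\in(0,1)$ by
$$\kappa-\tfrac12\kappa^2=2(a+d)=2.12a .$$
Since $2.12a\le0.3392<0.433-\tfrac12(0.433)^2$, we have $\kappa<0.433$. Also $h\le0.104$ and $h^2\le0.0676a$.

Put
$$\eta=\kappa L-B,\qquad P=D+dL^2 .$$
Equations (6) and (7) give
$$-\eta'=\tfrac12\eta^2+2P.\tag{11}$$
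Using $\eta^2(B+2\kappa L)=B^3-3\kappa^2L^2B+2\kappa^3L^3$, we rewrite (10) as
$$E''+4E=12PE+A_0HL^2+A_1HL\eta+3\eta^2(E+2\kappa H),\tag{12}$$
where
$$A_0=4a-12(a+d)\kappa+3\kappa^3=\kappa\Big(\frac{2-\kappa}{1.06}-6\kappa(1-\kappa)\Big),$$
$$A_1=12(a+d)-9\kappa^2=6\kappa(1-2\kappa).$$
Clearly $A_1>0$. Also $A_0>0$, because $\kappa<0.433$ gives $(2-\kappa)/1.06>1.478$ and $6\kappa(1-\kappa)<1.474$.

### 4.2 Passing to weights

Suppose that $\varphi$ is analytic on a right half-plane and real on the real axis. Suppose also that $\varphi(s)=cs^{-n}+O(|s|^{-n-1})$ there, for an integer $n\ge1$. Then
$$\varphi(s)=\int_0^\infty e^{-st}[\varphi](t)\,dt$$
for large $s$, with a unique continuous real function $[\varphi]$ of at most exponential growth. We call $[\varphi]$ the *weight* of $\varphi$. Moreover,
$$[\varphi](t)=\frac{c\,t^{n-1}}{(n-1)!}+O(t^n)\qquad(t\to0+).$$
Both assertions follow by applying the Bromwich integral to $\varphi-cs^{-n}$. For the second, integrate along $\operatorname{Re}s=1/t$.

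The usual rules apply, with $*$ denoting convolution on $[0,t]$:
$$[-\varphi']=t[\varphi],\qquad[\varphi''+4\varphi]=(t^2+4)[\varphi],\qquad[\varphi\psi]=[\varphi]*[\psi].$$

By Lemma 5, with relative errors $O(1/|s|)$,
$$\varepsilon,\ell\sim\frac a{2s^2},\qquad E,B\sim\frac a{s^3},\qquad L,H\sim\frac1s,\qquad\eta\sim\frac\kappa s,\qquad hL-\ell\sim\frac hs .$$
So the six functions
$$\varepsilon,\quad B,\quad L,\quad H,\quad\eta,\quad hL-\ell\tag{13}$$
have positive weights for small $t>0$.

**Proposition 7.** All six weights are positive on $(0,\infty)$.

The proof uses the elementary inequality
$$(t^2+4)\max(0.567,\ 1-0.052t)\ge3.55\,t\qquad(t>0).\tag{14}$$
For $t\ge6$ it follows from $0.567(t+4/t)\ge3.78$. For $t\le6$, put $u=t-2.3$. Then
$$(t^2+4)(1-0.052t)-3.55t=(0.7608-0.052t)u^2+0.01676u+0.013916 .$$
This is at least $0.44u^2-0.02|u|+0.01$, which is positive.

*Proof of Proposition 7.* Suppose not, and let $T>0$ be the first point at which one of the six weights vanishes. We show that all six are positive at $T$.

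Write $\varphi\preceq\psi$ if $[\varphi]\le[\psi]$ on $[0,T]$. Convolution at $t$ only involves values on $[0,t]$, so this order is preserved under multiplication by any function $\succeq0$. Any product of two or more functions from (13) has strictly positive weight at $T$. Also $E\succeq0$, since $[E]=t[\varepsilon]$.

**Step 1: the weights of $B$, $L$ and $H$.** By (6),
$$B=E+\varepsilon B,\qquad -L'=(1-\kappa)L^2+L\eta,\qquad -H'=(1-2\kappa)HL+2H\eta .$$
Hence $[B]$, $[L]$ and $[H]$ are positive at $T$. Moreover $t[\varepsilon]=[E]\le[B]=t[\ell]$, so
$$0\preceq\varepsilon\preceq\ell\preceq hL.\tag{15}$$

**Step 2: a bound for $\Lambda=[L^2]$.** By (6), $t[L]=\Lambda-[BL]$. We estimate $[BL]$ on $[0,T]$ in two ways.

First, $B\preceq\kappa L$ gives $[BL]\le0.433\Lambda$. Second, $[B](u)=u[\ell](u)\le hu[L](u)$, so by symmetry
$$[BL](t)\le h\int_0^tu\,[L](u)\,[L](t-u)\,du=\tfrac12ht\,\Lambda(t)\le0.052\,t\,\Lambda(t).$$
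Thus $t[L]\ge\max(0.567,\,1-0.052t)\Lambda$. By (14),
$$\frac{\Lambda}{t^2+4}\le\frac{[L]}{3.55}\qquad\text{on }[0,T].\tag{16}$$

**Step 3: the weight of $hL-\ell$.** By (6) and (15),
$$-(2\ell-D)'=2BD=4B\varepsilon-2B\varepsilon^2\preceq4B\ell=-(2\ell^2)'.$$
Dividing the weights by $t$ gives $2\ell-D\preceq2\ell^2\preceq2h^2L^2$. Now (8) yields
$$(t^2+4)[\ell]\le(2a+4h^2)\Lambda\le2.28\,a\Lambda.\tag{17}$$
By (16), $[\ell]\le0.643\,a[L]$. Since $h=0.65a$ and $[L](T)>0$, the weight of $hL-\ell$ is positive at $T$.

**Step 4: $P\succeq0$.** From (15) and (17) we get $\varepsilon\preceq0.57aL^2$. Therefore $3.5\,\varepsilon^2\preceq2a\varepsilon L^2$. Inserting this in (9), and dropping the last two terms there, gives
$$(t^2+4)[\varepsilon]\le2a\Lambda+2.5[\varepsilon^2]\le(2a+2.5h^2)\Lambda\le2.169\,a\Lambda .$$
By (16), $\varepsilon\preceq0.611\,aL$. Since $(0.611)^2\cdot0.16<0.06$, it follows that $\varepsilon^2\preceq dL^2$. Hence
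$$P=2\varepsilon+(dL^2-\varepsilon^2)\succeq0 .$$

**Step 5: the weights of $\eta$ and $\varepsilon$.** Every term on the right of (11) and (12) is now $\succeq0$. Consequently
$$T\,[\eta](T)\ge\tfrac12[\eta^2](T)>0,\qquad T(T^2+4)\,[\varepsilon](T)\ge6\kappa\,[\eta^2H](T)>0 .$$

All six weights are positive at $T$, which is a contradiction. ∎

*Proof of Theorem 2.* We have $-g'=\varepsilon$ and $g(\infty)=0$. So for large $s$,
$$g(s)=\int_0^\infty e^{-st}\,\frac{[\varepsilon](t)}t\,dt .$$
The integrand is positive by Proposition 7. Hence there is $k_0$ such that $(-1)^m\Delta^mc_k>0$ for all $m\ge2$ and all $k\ge k_0$. Proposition 6 then gives (LS). ∎

## 5. Proof of Theorem 3

Let $0<\nu<1/2$. We use the following result of Nemes [N, Theorem 2.2], whose variable is our $s-b$: *the function $X$ continues analytically to the half-plane $\operatorname{Re}s>b$.* We need to continue it further, past $s=0$.

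**Lemma 8.** The function $X$ continues analytically to
$$\{\operatorname{Re}s>-\nu\pi/2\}\setminus(-\nu\pi/2,\,0],$$
with continuous boundary values on each side of the cut. As $s\to0$ with $|\arg s|\le\pi$,
$$X(s)=Cs^\gamma(1+O(|s|)),\qquad C=2\Big(\frac{\Gamma(\nu)\Gamma(\nu+1)}\pi\Big)^{\gamma}.\tag{18}$$

*Proof.* Since $J_{-\nu}=M\sin(S+\nu\pi)$, we have
$$\frac{J_\nu}{J_{-\nu}}(X(s))=\tau(s):=\frac{\sin s}{\sin(s+\nu\pi)} .$$
The function $\psi=(J_\nu/J_{-\nu})^\gamma$ extends analytically from small $x>0$ to a neighbourhood of $0$, with
$$\psi(x)=\frac12\Big(\frac{\Gamma(1-\nu)}{\Gamma(1+\nu)}\Big)^\gamma x+O(x^3).$$

For $\operatorname{Re}\lambda$ sufficiently negative, put $x(\lambda)=\psi^{-1}(e^{\gamma\lambda})$. The Wronskian of $J_{\pm\nu}$ shows that
$$\frac{dx}{d\lambda}=V(x),\qquad V(x)=\frac{\pi\,xJ_\nu(x)J_{-\nu}(x)}{2\sin\nu\pi}.$$
The function $V$ is entire and odd. By Hankel's expansions it is bounded on every horizontal strip.

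The function $Q=|J_\nu/J_{-\nu}|$ is single-valued and even. By the same expansions, $Q(x)\to1$ uniformly as $|\operatorname{Im}x|\to\infty$.

Continue $x(\lambda)$ to the right along horizontal lines. By uniqueness for the differential equation it never meets a zero of $V$, so the identity $Q(x(\lambda))=e^{\operatorname{Re}\lambda}$ persists. As long as $\operatorname{Re}\lambda$ stays below a fixed negative number, $\operatorname{Im}x$ is therefore bounded, and so is $V(x)$. Thus the solution cannot blow up. By analytic dependence on initial values, $x(\lambda)$ is analytic on the whole half-plane $\operatorname{Re}\lambda<0$.

Next,
$$|\sin(s+\nu\pi)|^2-|\sin s|^2=\sin(\nu\pi)\sin(2\operatorname{Re}s+\nu\pi).$$
So $|\tau|<1$ in the strip $-\nu\pi/2<\operatorname{Re}s<(1-\nu)\pi/2$, and $\tau$ vanishes there only at $0$. Hence $x(\log\tau(s))$ continues $X$ to the slit strip, with continuous boundary values on the cut.

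This strip overlaps the half-plane $\operatorname{Re}s>b$. The two continuations agree on the real part of the overlap, and hence on all of it.

Finally, (18) follows from $X=\psi^{-1}(\tau^\gamma)$ and the reflection formula for $\Gamma$. ∎

*Proof of Theorem 3.* Put
$$K_m(s)=\sum_{j=0}^m\binom mj\frac{(-1)^j}{(k+j)\pi-s}=\frac{m!}{\pi\prod_{j=0}^m(k+j-s/\pi)} .$$
By Cauchy's formula and (2), for $m\ge2$ we have the Nörlund–Rice representation
$$(-1)^m\Delta^mj_{\nu,k}=\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}g(s)K_m(s)\,ds .$$

Let $\delta=\nu\pi/4$. By Lemmas 5 and 8, we may move the contour to $\operatorname{Re}s=-\delta$, adding a loop around $[-\delta,0]$. On that line,
$$g(s)=O(1/|s|),\qquad |K_m(s)|\le K_m(-\delta)\,\frac{k\pi+\delta}{|k\pi-s|}.$$
Also, uniformly for $0\le u\le\delta$,
$$K_m(-u)=\pi^{-1}\,\Gamma(k+u/\pi)\,m^{-k-u/\pi}\,(1+O(1/m)).$$
It follows that
$$(-1)^m\Delta^mj_{\nu,k}=-\frac1\pi\int_0^\delta\operatorname{Im}X(-u+i0)\,K_m(-u)\,du+O(m^{-k-\delta/\pi}).$$

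By (18), $\operatorname{Im}X(-u+i0)=C\sin(\pi\gamma)\,u^\gamma+O(u^{\gamma+1})$. After the substitution $u=\pi v/\log m$, dominated convergence shows that the right side is asymptotic to
$$-\frac{C\sin\pi\gamma}{\pi^2}\,\Gamma(\gamma+1)\,(k-1)!\;m^{-k}\Big(\frac\pi{\log m}\Big)^{\gamma+1}.$$
Since $\Gamma(-\gamma)\Gamma(\gamma+1)=-\pi/\sin\pi\gamma$, this is the stated formula. ∎

## 6. Proof of Theorem 4

Let $x_{n,k}$ be the $k$-th zero of $L_n^{(\alpha)}$. For fixed $k$, the Mehler–Heine formulas [Sz, §8.1] give
$$n\theta_{n,k}\to j_{0,k},\qquad 4n\,x_{n,k}\to j_{\alpha,k}^2\qquad(n\to\infty).$$

**(a)** By Theorem 1 and (3), there are arbitrarily large $m$ for which $\Delta^mj_{0,k}$ is strictly positive at one index $k$ and strictly negative at another. The same two inequalities hold for $\Delta^m\theta_{n,k}$ when $n$ is large.

**(b)** It suffices to find a negative third or fourth difference of $(j_{\alpha,k}^2)$. Suppose there is none. Take $\nu=|\alpha|$, so that $J_\alpha$ is a cylinder function of order $\nu$. By Lemma 5,
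$$f(s):=X(s)^2-(s-b)^2-a=O(1/|s|)$$
on a right half-plane.

The sequence $\Delta^3j_{\alpha,k}^2$ is therefore nonnegative, nondecreasing and convergent to zero, so it vanishes. Hence $f(\sigma+(k-1)\pi)$ is a polynomial in $k$ that tends to zero, and it vanishes too. By Blaschke's theorem and analyticity, $f\equiv0$ on $(0,\infty)$.

Letting $s\to0$ gives $a=-b^2$. Since $\nu\ne1/2$, we have $b\ne0$. Thus $a<0$, so $\nu>1/2$, and $X(s)^2\sim-2bs$ as $s\to0$.

On the other hand, $\tan S=-J_\nu/Y_\nu$ shows that $S(x)$ is asymptotic to a positive multiple of $x^{2\nu}$ as $x\to0$. So $\nu=1$. Then $a=-b^2$ reads $3/4=\pi^2/16$, which is false. ∎

## References

[CJ] P. A. Clarkson and K. Jordaan, *Generalised Airy polynomials*, arXiv:2012.13279.

[D] Z. Došlá, *Higher monotonicity properties of special functions: application on Bessel case $|\nu|<1/2$*, Comment. Math. Univ. Carolin. 31 (1990), 233–241.

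[DLMF] *NIST Digital Library of Mathematical Functions*, Chapter 10.

[LS] L. Lorch and P. Szego, *Higher monotonicity properties of certain Sturm–Liouville functions*, Acta Math. 109 (1963), 55–73.

[M] M. E. Muldoon, *Higher monotonicity properties of certain Sturm–Liouville functions. V*, Proc. Roy. Soc. Edinburgh Sect. A 77 (1977), 23–37.

[N] G. Nemes, *Proofs of two conjectures on the real zeros of the cylinder and Airy functions*, SIAM J. Math. Anal. 53 (2021); arXiv:2010.13069.

[Sz] G. Szegő, *Orthogonal Polynomials*, 4th ed., American Mathematical Society, 1975.

[T] T.-M. Tsai, *Higher monotonicity properties for zeros of certain Sturm–Liouville functions*, Mathematics 11 (2023). Cited from memory; no proof here depends on it.

[W] D. V. Widder, *The Laplace Transform*, Princeton University Press, 1941.
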